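\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The Lax representation of a constrained flow\\ determines its $r$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Hamiltonian constrained flow has an $r$-matrix as soon as it has a Lax representation, valid for any number of eigenfunctions, that is not pure gauge. Involution of the integrals is a conclusion and not an assumption. The result holds for every simple Lie algebra, for constraints of any order, and for a spectral parameter on any compact Riemann surface. The $r$-matrix is the first variation of the Lax matrix under the addition of an eigenfunction. The second variation solves Sklyanin's dynamical Yang--Baxter equation, and the further variations obey an infinite sequence of higher identities. We also obtain the $r$-matrix for constraints of Neumann type. For an arbitrary Lax matrix we show that Sklyanin's equation is a zero-curvature condition, and we give an integrable example in which a Chern class prevents every smooth $r$-matrix from satisfying it.
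\end{abstract}

\section{Introduction}
A Lax representation $M_x=[U,M]$ supplies integrals of motion, but in general it says nothing about their Poisson brackets. Babelon and Viallet \cite{bv} showed that the eigenvalues of a generic Lax matrix are in involution exactly when
\begin{equation}\label{rdef}
\{M_1,M_2\}=[r_{12},M_1]-[r_{21},M_2]
\end{equation}
for some $r$, which may depend on the dynamical variables. Here each index labels a tensor factor together with its spectral parameter, so that $M_1=M(\al_1)\otimes1$. With
\[
R_{123}=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{32},r_{13}]+\{M_2,r_{13}\}-\{M_3,r_{12}\},
\]
the Jacobi identity takes the form \cite{bv,skl}
\begin{equation}\label{jac}
[R_{123},M_1]+[R_{231},M_2]+[R_{312},M_3]=0 .
\end{equation}
Sklyanin \cite{skl} proposed the stronger equation
\begin{equation}\label{skl}
R_{123}=[X_{123},M_2]-[X_{312},M_3]
\end{equation}
and verified it for the elliptic Calogero--Moser system. He also suggested that $r$ and $X$ might begin an infinite sequence of tensors.

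Constrained flows of soliton hierarchies have been a rich source of examples. Zeng and Hietarinta \cite{zh} computed $r$-matrices for the Kaup--Newell, KdV, AKNS, Tu (TG) and Wadati--Konno--Ichikawa (WKI) problems, and found that the last two are dynamical and satisfy (\ref{skl}). They asked how the Jacobi identity is satisfied in general. Families of KdV type were treated in \cite{eekt,krt}, and the Jaulent--Miodek case in \cite{zeng}. Qiao \cite{qiao} unified many examples, some with Neumann constraints, by means of an ansatz with six unknown functions whose brackets are required to close linearly. These results concern $2\times2$ matrices and rest on computing the brackets of their entries. The moment map approach \cite{ahp} allows any rank, but starts from a known non-dynamical $r$-matrix. The theorem of \cite{bv} requires involution to be known beforehand.

In this paper we show that for constrained flows the Lax equation alone is enough. Theorem \ref{main} gives (\ref{rdef}) and (\ref{skl}) with
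\[
r_{12}=\delta_1M_2,\qquad X_{123}=\delta_1\delta_2M_3,
\]
where $\delta_i$ is the response to one more eigenfunction, with eigenvalue $\al_i$. For Gaudin models, whose Lax matrix is built linearly from a given solution of the Yang--Baxter equation \cite{skr}, the first formula is true by construction. Here the Lax matrix may be nonlinear, and no Yang--Baxter equation is given. We then derive the higher identities, determine when a general $r$-matrix satisfies (\ref{skl}), and treat Dirac brackets.

\section{Constrained flows and their variations}
We first describe the class of systems, and then the operation from which everything else will be computed.

\subsection{The constrained flow}
Let $\g$ be a complex simple Lie algebra of matrices with a nondegenerate invariant form $\ip{\cdot}{\cdot}$. The spectral parameter lies on a compact connected Riemann surface $\Gamma$, usually the sphere. The dynamical variables are the squared eigenfunctions $S_1,\dots,S_N\in\g$, attached to generic eigenvalues $\la_1,\dots,\la_N\in\Gamma$, and a point $y$ of a holomorphic Poisson manifold $Y$. For a constraint of higher order $y$ stands for the Jacobi--Ostrogradsky coordinates. Otherwise $Y$ is a point. We call $(\la_j,S_j)$ a \emph{site}. The Poisson bracket is
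\begin{equation}\label{pb}
\{F,G\}=\{F,G\}_Y+\sum_{j=1}^N\Big\langle S_j,\Big[\frac{\p F}{\p S_j},\frac{\p G}{\p S_j}\Big]\Big\rangle ,
\end{equation}
so that $\{S_j,F\}=[\p F/\p S_j,S_j]$.

The potentials depend on the eigenfunctions through finitely many \emph{moments}
\[
m_l=\sum_{j=1}^N\ip{k_l(\la_j)}{S_j},\qquad l=1,\dots,L,
\]
where the $k_l:\Gamma\to\g$ are meromorphic and linearly independent. We fix an open set $W\subset Y\times\mathbb C^L$, and let $P_N$ be the phase space defined by $(y,m)\in W$. A Hamiltonian $H(y,m)$, holomorphic on $W$, generates the flow $F_x=\{F,H\}$. In particular
\[
S_{j,x}=[U(\la_j),S_j],\qquad U(\la)=\sum_l\frac{\p H}{\p m_l}\,k_l(\la),
\]
which are $N$ copies of the adjoint eigenvalue problem.

We consider Lax matrices
\begin{equation}\label{M}
M(\la)=\sum_{j=1}^NK(\la,\la_j)S_j+\Phi(\la;y,m).
\end{equation}
Here $\Phi$ is a finite sum of meromorphic functions of $\la$ times holomorphic maps $W\to\g$. The kernel $K$ is any meromorphic $\operatorname{End}\g$-valued function on $\Gamma\times\Gamma$ such that, in a local coordinate near a generic point of the diagonal,
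\begin{equation}\label{K}
K(\la,\nu)=\frac{w(\nu)}{\la-\nu}\,\mathrm{id}+\text{holomorphic},
\end{equation}
with a scalar function $w\not\equiv0$. By a \emph{constrained flow with a Lax representation} we mean data $H,K,\Phi$, independent of $N$, such that
\begin{equation}\label{lax}
M(\la)_x=[U(\la),M(\la)]\qquad\text{on every }P_N .
\end{equation}

The systems of \cite{zh} have this form. For them $\g=sl_2$, $\ip AB=\frac12\operatorname{Tr}AB$, and
\begin{equation}\label{S}
S_j=\begin{pmatrix}\psi_{1j}\psi_{2j}&-\psi_{1j}^2\\ \psi_{2j}^2&-\psi_{1j}\psi_{2j}\end{pmatrix},
\end{equation}
and the canonical bracket $\{\psi_{1j},\psi_{2j}\}=1$ induces (\ref{pb}). The matrices (\ref{S}) are nilpotent, but it suffices to know (\ref{lax}) for them. Indeed, any $S_j$ is a sum of nilpotent matrices, which we may place at separate sites whose eigenvalues then coalesce. The same applies to any cone spanning $\g$, such as the traceless parts of rank one matrices in $sl_n$.

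\subsection{Adding an eigenfunction}
A \emph{functional} with spectral parameters $\al=(\al_1,\dots,\al_n)$ is a polynomial in holomorphic functions on $W$, meromorphic functions of $\al$, and sums $\sum_j\ip{\kappa(\al,\la_j)}{S_j}$ with $\kappa$ meromorphic. Tensor-valued functionals, such as $M$, are defined by components. A functional is defined on all $P_N$ at once, and a site with $S_j=0$ does not affect it. Equalities between functionals are meant for all $N$.

The \emph{variation} of $F$ is
\[
\delta_\nu F=\frac{\p F}{\p S_{N+1}}\bigg|_{\la_{N+1}=\nu,\ S_{N+1}=0}.
\]
It has one more tensor factor and one more spectral parameter than $F$. We write $\delta_i$ when these are the $i$th factor and $\al_i$. The $\delta_i$ are commuting derivations. By the chain rule $\p F/\p S_j=\delta_{\la_j}F$ and $U(\la)=\delta_\la H$, and variations and brackets of functionals are again functionals.

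On $P_{N+1}$ the bracket is the bracket in the old variables plus one term with an explicit factor $S_{N+1}$. Differentiating at $S_{N+1}=0$ gives the basic identity
\begin{equation}\label{key}
\delta_i\{F,G\}=\{\delta_iF,G\}+\{F,\delta_iG\}+[\delta_iF,\delta_iG],
\end{equation}
where the commutator is taken in the $i$th factor.

\subsection{Genuine Lax pairs}
Some Lax pairs carry no information \cite{cn}. If $H=0$, every matrix (\ref{M}) satisfies (\ref{lax}), and its invariants need not commute. This kind of degeneracy has to be excluded.

To cover Neumann constraints as well, we work on a subset $\Sigma\subset W$. Until Sec.\ \ref{neu} the reader may take $\Sigma=W$. ``On $\Sigma$'' means at all points of all $P_N$ with $(y,m)\in\Sigma$. The flow is supposed to preserve these points, and (\ref{lax}) is needed only there.

The Lax pair is \emph{pure gauge} if there is an $\operatorname{End}\g$-valued functional $T(\la)$, possibly with further spectral parameters, such that
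\[
T_x=\ad U(\la)\,T,\qquad\det T\not\equiv0\qquad\text{on }\Sigma .
\]
Otherwise it is \emph{genuine}. The following test involves only the leading term of $U$.

\begin{lemma}\label{test}
Let $\la(z)$ be a nonconstant holomorphic germ in $\Gamma$, and let $\gamma(z)$ be a meromorphic germ in $GL(\g)$, both independent of the dynamical variables. Suppose that on $\Sigma$
\[
\gamma(z)\,\ad U(\la(z))\,\gamma(z)^{-1}=z^{-d}\big(B+O(z)\big),\qquad d\ge1,
\]
and that $B$ is non-nilpotent on a dense subset of $\Sigma$. Then the Lax pair is genuine.
\end{lemma}

\begin{proof}
Suppose that $T$ exists. Take a point over $\Sigma$ with $\det T\ne0$, and fix the $\la_j$ and the further parameters. Since the $k_l$ are independent, we can add generic sites with $S_j=0$ until the linear map $S\mapsto m$ is onto. We can then move the point slightly over $\Sigma$ so that $B$ is not nilpotent.

Now $T$ is a finite sum of meromorphic functions of $\la$ times holomorphic functions on $P_N$. Hence at our point the order of the pole of $A_n=(\p_x^n\gamma T)(\gamma T)^{-1}$ at $z=0$ is bounded independently of $n$. On the other hand, $A_1=\gamma\,\ad U\,\gamma^{-1}$ and $A_{n+1}=\p_xA_n+A_nA_1$ give $A_n=z^{-nd}(B^n+O(z))$. This is a contradiction.
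\end{proof}

\section{The main results}
\subsection{The classical Poisson structure}

\begin{theorem}\label{main}
For every constrained flow with a genuine Lax representation, the relations (\ref{rdef}) and (\ref{skl}) hold with
\begin{align}
r_{12}&=\delta_1M_2=\sum_ae^a\otimes K(\al_2,\al_1)e_a+\sum_lk_l(\al_1)\otimes\frac{\p\Phi(\al_2)}{\p m_l},\label{r}\\
X_{123}&=\delta_1\delta_2M_3=\sum_{l,l'}k_l(\al_1)\otimes k_{l'}(\al_2)\otimes\frac{\p^2\Phi(\al_3)}{\p m_l\,\p m_{l'}},\label{X}
\end{align}
where $e_a,e^a$ are dual bases of $\g$. Moreover, (\ref{r}) is the only functional that satisfies (\ref{rdef}) and has no poles at $\al_i=\la_j$.
\end{theorem}

We call a functional \emph{regular in $\al$} if it has no poles along $\al=\la_j$. Thus $r_{12}$ is regular in both parameters, while $M(\al)$ is not regular in $\al$. We will show that the difference of the two sides of (\ref{rdef}) is a regular solution of a linear problem, and that such solutions vanish. The first step says that $M(\al)$ is independent of all regular functionals.

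\begin{lemma}\label{free}
Let $V$ be a finite list of functionals regular in $\al$, and let $p$ be a polynomial. If $p(V,M(\al))=0$ on $\Sigma$, then $p(V,t)=0$ on $\Sigma$ for every $t\in\g$.
\end{lemma}

\begin{proof}
Fix a point over $\Sigma$ and generic spectral parameters. As before, we may assume that $S\mapsto m$ is onto. For $s\in\g$ and $\nu$ near $\al$, add the site
\[
\big(\nu,\ (\al-\nu)s/w(\al)\big),
\]
and change the old $S_j$ by $O(\al-\nu)$ so that $m$ keeps its value. The new point also lies over $\Sigma$.

Let $\nu\to\al$. By regularity and genericity $V$ is holomorphic at $\nu=\al$, and the matrix at the new site tends to zero. So $V$ tends to its original value. By (\ref{K}), $M(\al)$ tends to its original value plus $s$. Hence $p(V,M(\al)+s)=0$ for all $s$.
\end{proof}

On $\g\otimes\g$-valued functionals put $\nabla=\p_x-[U_1+U_2,\,\cdot\,]$.

\begin{lemma}\label{van}
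Let the Lax pair be genuine. If a $\g\otimes\g$-valued functional $\Omega_{12}$ is regular in $\al_1$ and $\al_2$, and $\nabla\Omega=0$ on $\Sigma$, then $\Omega=0$ on $\Sigma$.
\end{lemma}

\begin{proof}
We use the fact that for each nonzero $v\in\g$ there is a $t$ such that $v$ and $t$ generate $\g$ \cite{ion}. To see this, note that the adjoint group is connected and the orbit of $v$ spans $\g$. So for a suitable Cartan subalgebra all root components of $v$ are nonzero. Take $t$ in this subalgebra with distinct root values. The vectors $(\ad t)^nv$, $n\ge1$, span the sum of the root spaces, which generates $\g$.

Now contract the second factor and put $V=\ip{\Omega_{12}}{M(\al_2)}_2$. This functional is regular in $\al_1$, and $V_x=[U(\al_1),V]$ on $\Sigma$. Suppose that it takes a value $v\neq0$ there. Choose $t$ as above, and Lie words $\ell_1,\dots,\ell_{\dim\g}$ such that the $\ell_i(v,t)$ form a basis. Let $T$ be the matrix with columns $\ell_i(V,M(\al_1))$. By Lemma \ref{free}, $\det T\not\equiv0$ on $\Sigma$. Commutators of solutions of the adjoint problem are again solutions, so $T_x=\ad U(\al_1)T$. The pair would then be pure gauge.

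Therefore $V=0$. Lemma \ref{free}, applied to $\al_2$, gives $\ip{\Omega_{12}}{t}_2=0$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $r_{12}=\delta_1M_2$, put
\begin{equation}\label{Om}
\Omega_{12}=\{M_1,M_2\}-[r_{12},M_1]+[r_{21},M_2].
\end{equation}
This has at most a simple pole at $\al_1=\la_j$, coming from the first two terms. Its residue is
\[
w(\la_j)\big(\{S_j\otimes1,M_2\}-[\delta_{\la_j}M_2,S_j\otimes1]\big)=0 .
\]
Since $\Omega_{21}=-\Omega_{12}$, the functional $\Omega$ is regular in both parameters.

Next we compute $\nabla\Omega$. Let $h=\delta_1\delta_2H$, which is unchanged by the exchange $1\leftrightarrow2$. Applying $\delta_1$ to $\{M_2,H\}=[U_2,M_2]$ and using (\ref{key}), we find
\[
\p_xr_{12}+\{M_2,U_1\}+[r_{12},U_1]=[h,M_2]+[U_2,r_{12}].
\]
Thus
\begin{equation}\label{nr}
\nabla r_{12}=\{U_1,M_2\}+[h,M_2],\qquad \nabla r_{21}=\{U_2,M_1\}+[h,M_1].
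\end{equation}
The Lax equation gives $\nabla M_i=0$. Since $\p_x$ is a derivation of the bracket, it also gives
\begin{equation}\label{nb}
\nabla\{M_1,M_2\}=[\{U_1,M_2\},M_1]+[\{M_1,U_2\},M_2].
\end{equation}
When (\ref{nr}) and (\ref{nb}) are inserted, the Poisson brackets cancel, leaving
\[
\nabla\Omega=-[[h,M_2],M_1]+[[h,M_1],M_2]=0 .
\]
By Lemma \ref{van}, $\Omega=0$. This is (\ref{rdef}).

As (\ref{rdef}) holds for all $N$, we may vary it. Writing it in the factors $2,3$ and applying $\delta_1$ gives
\begin{multline*}
\{r_{12},M_3\}+\{M_2,r_{13}\}+[r_{12},r_{13}]\\
=[\delta_1\delta_2M_3,M_2]+[r_{23},r_{12}]-[\delta_3\delta_1M_2,M_3]-[r_{32},r_{13}],
\end{multline*}
which is (\ref{skl}) with (\ref{X}).

Finally, the difference $s$ of two regular solutions of (\ref{rdef}) obeys $[s_{12},M_1]=[s_{21},M_2]$. By Lemma \ref{free} we may replace $M(\al_1)$ by any $t\in\g$. Comparison with $t=0$ gives $[s_{12},t\otimes1]=0$ for all $t$, so $s=0$.
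\end{proof}

\subsection{Higher identities and involution}
The last variation can be repeated. For a finite set $A$ of indices and $i\notin A$, put $X_{A;i}=\big(\prod_{a\in A}\delta_a\big)M_i$, and write $Aa$ for $A\cup\{a\}$. The tensors with $|A|=0,1,2$ are $M$, $r$ and $X$.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, for every $A$ not containing $1$ or $2$,
\begin{multline}\label{tower}
\sum_{A=B\sqcup C}\Big(\{X_{B;1},X_{C;2}\}-[X_{B1;2},X_{C;1}]+[X_{B2;1},X_{C;2}]\Big)\\
+\sum_{A=B\sqcup C\sqcup\{a\}}[X_{Ba;1},X_{Ca;2}]=0 .
\end{multline}
\end{corollary}

\begin{proof}
For empty $A$ this is (\ref{rdef}). By (\ref{key}) and the Leibniz rule, $\delta_a$ takes the identity for $A$ to the identity for $Aa$.
\end{proof}

For constrained flows this is the sequence anticipated in \cite[Sec.\ 5]{skl}. The case $|A|=1$ is (\ref{skl}), and $|A|=2$ gives the identity containing $\{X,M\}$. All members after $M$ depend only on the variables $(y,m)$ that occur in $\Phi$.

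Theorem \ref{main} also restricts the kernel. If $\Phi$ does not depend on $m$, then $X=0$ and $r$ is the non-dynamical tensor given by $K$. Equation (\ref{skl}) becomes
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{32},r_{13}]=0 .
\]
Thus a single genuine Lax flow forces an arbitrary kernel (\ref{K}) to solve the classical Yang--Baxter equation in its non-antisymmetric form.

Let $I=f(M(\al_2))$ and $J=g(M(\al_3))$, where $f,g$ are invariant polynomials. Contracting (\ref{rdef}) with the gradient $df_2=df(M(\al_2))$ gives
\begin{equation}\label{A}
\{M_1,I\}=[A_I,M_1],\qquad A_I=\ip{r_{12}}{df_2}_2 .
\end{equation}
Hence all spectral invariants are in involution. For (\ref{r}) we have $A_I=\delta_1I$, and the variation of $\{I,J\}=0$ is the zero-curvature equation
\begin{equation}\label{zc}
\{A_I,J\}+\{I,A_J\}+[A_I,A_J]=0 .
\end{equation}

\subsection{The Jacobi identity for a general Lax matrix}
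In this subsection the phase space is any Poisson manifold, $\g$ is reductive, and $M,r$ are any solution of (\ref{rdef}). The Lax partners $A_I$ are still defined by (\ref{A}). For non-dynamical $r$ it is well known that the Yang--Baxter equation implies (\ref{zc}); see for example \cite{csv}. For Sklyanin's equation there is an equivalence.

Suppose that $M(\al_1),M(\al_2),M(\al_3)$ are regular semisimple. The operators $D_i=[\,\cdot\,,M_i]$ on $\g^{\otimes3}$ are then diagonalizable, and they commute. Let $\pi_i$ be the projection onto $\ker D_i$ along its image, and put $Q=\sum_i(1-\pi_i)$. A superscript $+$ denotes the inverse on the image, extended by zero on the kernel.

\begin{theorem}\label{crit}
On the regular semisimple set, (\ref{skl}) has a solution $X$ if and only if (\ref{zc}) holds for all spectral invariants $I,J$. One solution is then
\begin{equation}\label{Xgen}
X_{123}=Q^+\big(D_2^+R_{123}-D_1^+R_{231}\big).
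\end{equation}
\end{theorem}

\begin{proof}
For the tensor (\ref{Xgen}), the Jacobi identity (\ref{jac}) gives
\begin{align*}
D_2X_{123}-D_3X_{312}
&=Q^+\big((2-\pi_2-\pi_3)R_{123}-D_1^+(D_2R_{231}+D_3R_{312})\big)\\
&=Q^+QR_{123}=(1-\pi_1\pi_2\pi_3)R_{123}.
\end{align*}
Applying $\pi_2\pi_3$ to (\ref{jac}) shows that $\pi_1\pi_2\pi_3R_{123}=\pi_2\pi_3R_{123}$. Also, $\pi_2\pi_3$ annihilates the right side of (\ref{skl}) for every $X$. So (\ref{skl}) is solvable exactly when $\pi_2\pi_3R_{123}=0$. The gradients of the invariant polynomials span the centralizer of a regular semisimple element. The condition therefore says that $\ip{R_{123}}{df_2\otimes dg_3}_{23}=0$ for all $f,g$.

By (\ref{A}) and the equivariance of the gradient, $\{df_2,J\}=[\ip{r_{23}}{dg_3}_3,df_2]$, and similarly for $\{dg_3,I\}$. Hence
\begin{align*}
\{A_I,J\}&=\big\langle\{r_{12},M_3\}+[r_{12},r_{23}],\ df_2\otimes dg_3\big\rangle_{23},\\
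\{I,A_J\}&=\big\langle\{M_2,r_{13}\}+[r_{32},r_{13}],\ df_2\otimes dg_3\big\rangle_{23},\\
[A_I,A_J]&=\big\langle[r_{12},r_{13}],\ df_2\otimes dg_3\big\rangle_{23}.
\end{align*}
The sum of the right sides is $\ip{R_{123}}{df_2\otimes dg_3}_{23}$.
\end{proof}

An $r$-matrix is not unique in general, so one may hope to arrange (\ref{skl}) by changing it. There is a topological obstruction.

\begin{corollary}\label{chern}
Let $M$ be a smooth complex $n\times n$ matrix, without spectral parameter, on a real symplectic manifold of dimension $2n$. Let its eigenvalues be real, distinct, independent and in involution, and let $\mathcal T$ be one of their Liouville tori. A smooth $r$ satisfying (\ref{rdef}) and (\ref{skl}) exists near $\mathcal T$ if and only if all eigenvector line bundles of $M$ over $\mathcal T$ have zero Chern class.
\end{corollary}

\begin{proof}
The Hamiltonian fields of $I=\operatorname{Tr}M^k$, $k=1,\dots,n$, form a commuting frame on $\mathcal T$. By (\ref{A}), the operators $\{\cdot,I\}-A_I$ commute with $M$, so they define a connection on each eigenvector bundle. If (\ref{skl}) holds, this connection is flat by Theorem \ref{crit}. The Chern class is then torsion, and hence zero because $H^2(\mathcal T,\mathbb Z)$ is free.

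Conversely, if the classes vanish, the bundles are trivial, and $G^{-1}MG$ is diagonal for a smooth invertible matrix $G$ near $\mathcal T$. Expanding the vanishing bracket of this diagonal matrix with itself gives, as in \cite{bv}, the relation (\ref{rdef}) with
\[
r_{12}=\{G_1,M_2\}G_1^{-1}-\tfrac12\big[\{G_1,G_2\}G_1^{-1}G_2^{-1},M_2\big].
\]
Then $A_I=\{G,I\}G^{-1}$, which satisfies (\ref{zc}).
\end{proof}

\subsection{Constraints of Neumann type}\label{neu}
We return to constrained flows. Let $\chi=(\chi_a)$ be a column of holomorphic functions on $W$, and let $\Sigma$ be their common zero set. The matrix $c_{ab}=\{\chi_a,\chi_b\}$ involves finitely many moments, which we include among the $m_l$. We assume that $c$ is invertible on $W$. The Dirac bracket on $\Sigma$ is
\[
\{F,G\}_D=\{F,G\}+\{F,\chi\}^\top c^{-1}\{G,\chi\},
\]
where $\top$ acts only on the index $a$. The Lagrange multipliers are taken to be included in $H$, so that $\chi_x=0$ on $\Sigma$. Introduce the columns
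\[
\xi(\la)=\delta_\la\chi,\qquad Z(\la)=\{M(\la),\chi\}-[\xi(\la),M(\la)].
\]
Their subscripts below refer to tensor factors.

\begin{theorem}\label{dirac}
Suppose that (\ref{lax}) holds on $\Sigma$ and is genuine there. Then the Dirac bracket satisfies (\ref{rdef}) with
\begin{equation}\label{rD}
r^D_{12}=\delta_1M_2+\xi_1^\top c^{-1}\big(Z_2+\tfrac12[\xi_2,M_2]\big).
\end{equation}
Wherever the $M(\al_i)$ are regular semisimple, $r^D$ satisfies (\ref{skl}) for the Dirac bracket, with $X$ given by (\ref{Xgen}).
\end{theorem}

\begin{proof}
All equalities are meant on $\Sigma$. If a functional $F$ vanishes on $\Sigma$, then $dF=\sum_aF^ad\chi_a$ there, with $F^a=\sum_b\{F,\chi_b\}(c^{-1})_{ba}$. This holds on every $P_N$, so
\begin{equation}\label{normal}
\delta F=\sum_aF^a\,\delta\chi_a,\qquad\{F,G\}=\sum_aF^a\{\chi_a,G\}.
\end{equation}
Let $E$ be the column of these coefficients for $F=M_x-[U,M]$, and define the matrix $\beta$ by $d(\chi_x)=\beta\,d\chi$.

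The first equation in (\ref{nr}) acquires the term $\xi_1^\top E_2$, and the second acquires $E_1^\top\xi_2$. Equation (\ref{nb}) acquires $E_1^\top\{\chi,M_2\}+\{M_1,\chi\}^\top E_2$. The tensor (\ref{Om}) therefore obeys
\[
\nabla\Omega=Z_1^\top E_2-E_1^\top Z_2 .
\]
Varying $\chi_x=\{\chi,H\}$ gives $\xi_x-[U,\xi]=\beta\xi+\{U,\chi\}$. We also have
\[
\{M,\chi\}_x-[U,\{M,\chi\}]=[\{U,\chi\},M]-cE+\beta\{M,\chi\}.
\]
Together with (\ref{normal}) these yield
\[
Z_x-[U,Z]=\beta Z-cE,\qquad c_x=\beta c+c\beta^\top .
\]
It follows that $\nabla(Z_1^\top c^{-1}Z_2)=E_1^\top Z_2-Z_1^\top E_2=-\nabla\Omega$. The residue calculation made for $\Omega$ shows that $Z$ is regular too. Lemma \ref{van} now gives
\[
\Omega+Z_1^\top c^{-1}Z_2=0 .
\]
Substitute $\{M,\chi\}=Z+[\xi,M]$ in the Dirac bracket and use this equation. The result is
\begin{multline*}
\{M_1,M_2\}_D=[\delta_1M_2,M_1]-[\delta_2M_1,M_2]+[\xi_1,M_1]^\top c^{-1}Z_2\\
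+Z_1^\top c^{-1}[\xi_2,M_2]+[\xi_1,M_1]^\top c^{-1}[\xi_2,M_2].
\end{multline*}
Since $c$ is antisymmetric, this is (\ref{rdef}) with (\ref{rD}).

It remains to check (\ref{zc}). For a spectral invariant $I$ put $I^*=I+\chi^\top c^{-1}\{I,\chi\}$. Then $A_I=\delta I^*$, and the field $\{\cdot,I^*\}=\{\cdot,I\}_D$ is tangent to the constraint surface. The functional $F=\{I^*,J^*\}$ vanishes on $\Sigma$ by (\ref{rdef}). So does $\{F,\chi\}$, by tangency and the Jacobi identity. Hence $\delta F=0$ by (\ref{normal}). By (\ref{key}) this is (\ref{zc}), and Theorem \ref{crit} applies.
\end{proof}

\section{Examples}
\subsection{The five hierarchies of Zeng and Hietarinta}
We use (\ref{S}), with $\Psi_i=(\psi_{i1},\dots,\psi_{iN})$, $\La=\operatorname{diag}(\la_j)$ and the standard product $(\cdot,\cdot)$. Then
\[
\delta_\la(\La^n\Psi_1,\Psi_2)=\la^n\sigma_3,\quad
\delta_\la(\La^n\Psi_1,\Psi_1)=-2\la^n\sigma_-,\quad
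\delta_\la(\La^n\Psi_2,\Psi_2)=2\la^n\sigma_+ .
\]
The tensor $C=\sum e^a\otimes e_a$ equals $2P-1$, where $P$ is the permutation matrix.

Lemma \ref{test} applies at $\la=\infty$ to all five problems. The leading coefficient of $U$ is $-\sigma_3$ for Kaup--Newell, AKNS and TG. For WKI it has nonzero determinant. For KdV put $\la=z^{-2}$, and let $\gamma$ fix $\sigma_3$ and multiply $\sigma_\pm$ by $z^{\mp1}$. The leading coefficient becomes $\sigma_+-\sigma_-$.

The Lax matrices of \cite{zh} for the first three hierarchies, and their variations, are
\begin{align*}
\text{AKNS:}\quad&M=-\sigma_3+\frac12\sum_j\frac{S_j}{\la-\la_j},\qquad r_{12}=\frac{C}{2(\al_2-\al_1)};\\
\text{KdV:}\quad&M=\sigma_+-\Big(\la+\frac{(\Psi_1,\Psi_1)}{16}\Big)\sigma_-+\frac1{16}\sum_j\frac{S_j}{\la-\la_j},\\
&r_{12}=\frac{C}{16(\al_2-\al_1)}+\frac18\,\sigma_-\otimes\sigma_-;\\
\text{KN:}\quad&M=\Phi(\la;y)+\frac\beta4\sum_j\la_j\Big(\frac{S_j}{\la-\la_j}-\frac{\sigma_3S_j\sigma_3}{\la+\la_j}\Big),\\
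&r_{12}=\frac{\beta\al_1\al_2\,C}{2(\al_2^2-\al_1^2)}-\frac{\beta\al_1}{2(\al_1+\al_2)}\,\sigma_3\otimes\sigma_3 .
\end{align*}
Here $\beta$ is the normalization constant of \cite{zh}.

For TG, $M=-\frac12\la\sigma_3+G\sigma_1+\sum_jS_j/(\la-\la_j)$ with $G^2=(\Psi_1,\Psi_2)$. Since $\delta G=\sigma_3/2G$,
\[
r_{12}=\frac{C}{\al_2-\al_1}+\frac{\sigma_3\otimes\sigma_1}{2G},\qquad
X_{123}=-\frac{\sigma_3\otimes\sigma_3\otimes\sigma_1}{4G^3}.
\]
For WKI put $a=(\La\Psi_1,\Psi_1)$, $b=(\La\Psi_2,\Psi_2)$, $G^2=1+ab$ and $F=a\sigma_+-b\sigma_-$. Then $H=(\La\Psi_1,\Psi_2)-G$ and $2M=-H\sigma_3+\sum_j\la\la_jS_j/(\la-\la_j)$. Since $\delta_\la G=\la F/G$,
\begin{align*}
r_{12}&=\frac{\al_1\al_2\,C}{2(\al_2-\al_1)}+\frac{\al_1}2\Big(\frac FG-\sigma_3\Big)\otimes\sigma_3,\\
X_{123}&=-\frac{\al_1\al_2}{2G^3}\Big(F\otimes F+2G^2(\sigma_+\otimes\sigma_-+\sigma_-\otimes\sigma_+)\Big)\otimes\sigma_3 .
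\end{align*}
All five $r$-matrices agree with \cite{zh} up to multiples of the identity, which drop out of (\ref{rdef}). The tensors $X$ correct two coefficients in the preprint version of \cite{zh}, which has $2G^3$ in place of $4G^3$ for TG and omits the factor $G^2$ for WKI.

\subsection{WKI flows for any simple Lie algebra}
Let $f$ be a nonconstant homogeneous invariant polynomial on $\g$, let $\zeta(s)$ be any holomorphic curve in $\g$, and put $m=\sum_j\la_jS_j$. In the manner of a coupling constant metamorphosis \cite{hgdr}, define $H(m)$ implicitly by
\[
f(m-\zeta(H))=1,
\]
on an open set where $\ip{df(m-\zeta)}{\zeta'}\ne0$. Then $U=\la u$, where $u=df(m-\zeta)/\ip{df(m-\zeta)}{\zeta'}$ is the gradient of $H$. The matrix
\[
M(\la)=\sum_j\frac{\la\la_jS_j}{\la-\la_j}-\zeta(H)
\]
satisfies $M_x-[U,M]=-\la[u,m-\zeta(H)]=0$. A nilpotent element is orthogonal to its centralizer, whereas $\ip u{m-\zeta}\neq0$ by Euler's identity. So $u$ is not nilpotent, and Lemma \ref{test} applies. Theorem \ref{main} gives
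\[
r_{12}=\frac{\al_1\al_2\,C}{\al_2-\al_1}-\al_1\,u\otimes\zeta',\qquad
X_{123}=-\al_1\al_2\big(H''\otimes\zeta'+u\otimes u\otimes\zeta''\big),
\]
where $C=\sum e^a\otimes e_a$ and $H''$ is the Hessian of $H$. The WKI flow is the case $\g=sl_2$, $f(v)=\ip vv$, $\zeta(s)=s\sigma_3$. A $2\times2$ extension with one arbitrary function appears in \cite{qiao}.

\subsection{The Neumann system}
As a check on Theorem \ref{dirac}, take the constraints $(\Psi_1,\Psi_1)-1$ and $(\Psi_1,\Psi_2)$, and
\[
2H=(\Psi_2,\Psi_2)+(\La\Psi_1,\Psi_1)+q\big((\Psi_1,\Psi_1)-1\big),\qquad q=(\Psi_2,\Psi_2)-(\La\Psi_1,\Psi_1).
\]
On $\Sigma$ we have the KdV matrix $U=\sigma_+-(\la+q)\sigma_-$ and the Lax matrix $M=\sigma_-+\sum_jS_j/(\la-\la_j)$. The bracket of the two constraints is $2$, while $\xi^\top=(-2\sigma_-,\sigma_3)$ and $Z^\top=(0,2\sigma_-)$. Thus
\[
r^D_{12}=\frac C{\al_2-\al_1}+2\,\sigma_-\otimes\sigma_-+\frac12\big[\sigma_-\otimes\sigma_3-\sigma_3\otimes\sigma_-,M_2\big].
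\]

\subsection{A Lax matrix for which Sklyanin's equation fails}
Let $(\theta_a,I_a)$, $a=1,2$, be angle and action variables with $\{\theta_a,I_a\}=1$ and $I_1>I_2$. Take a smooth map $\mathbf n(\theta)$ of nonzero degree from the torus to the unit sphere, and put
\[
\Pi=\tfrac12(1+\mathbf n\cdot\boldsymbol\sigma),\qquad M=I_1\Pi+I_2(1-\Pi),\qquad A_a=[\p\Pi/\p\theta_a,\Pi].
\]
From $\Pi^2=\Pi$ we get $\p M/\p\theta_a=[A_a,M]$. So $M$ is a Lax matrix for every Hamiltonian $H(I_1,I_2)$, and (\ref{rdef}) holds with the globally smooth matrix
\[
r_{12}=A_1\otimes\Pi+A_2\otimes(1-\Pi).
\]
The Jacobi identity holds because the bracket is canonical. The eigenvector bundles, however, have Chern numbers $\pm\deg\mathbf n$. By Corollary \ref{chern}, no smooth $r$-matrix of $M$ satisfies (\ref{skl}) on a neighbourhood of any Liouville torus.

\section{Conclusions}
We have shown that a genuine Lax representation of a constrained flow implies the classical Poisson structure, and that $r$, $X$ and all their successors are derivatives of the Lax matrix. This answers the question of \cite{zh} about the Jacobi identity. For the flows of Theorem \ref{main} it is always satisfied through Sklyanin's equation. For general Lax matrices that equation is equivalent to zero curvature, and it can fail for every smooth choice of $r$.

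The argument uses the Lax equation for all $N$, which is what the constraining procedure provides. It gives involution of the spectral invariants. Their functional independence, which is also needed for Liouville integrability, must still be checked for each system. Discrete constrained flows and the quantum form of (\ref{tower}) have not been considered here.

\end{document}
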